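# A short proof of the multifractal spectrum of sums of random pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saës and Seuret computed the almost sure multifractal spectrum of a sum of randomly dilated and translated pulses. We give a short, self-contained proof that uses no wavelets, no isolated pulses and no mass transference principle. Cancellation between pulses is excluded by sliding a few pulses while the others are frozen. The proof allows pulses of varying shapes and signs. It also gives an integral test for the almost everywhere modulus of continuity.

## 1. Introduction

Let $F:\mathbb R\to\mathbb R$ be continuous. Its Hölder exponent $h(x)$ at $x$ is the supremum of the $\gamma\ge0$ such that $|F(y)-P(y)|=O(|y-x|^\gamma)$ as $y\to x$ for some polynomial $P$. When $\gamma<1$, one can always take $P=F(x)$. Put
$$E(H)=\{x\in[0,1]:h(x)=H\}.$$
We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=-\infty$.

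Let $(C_n)_{n\ge1}$ and $(B_n,X_n)_{n\ge1}$ be independent Poisson processes with Lebesgue intensity on $(0,\infty)$ and $(0,\infty)\times[0,1]$. They are indexed so that $C_n$ and $B_n$ increase. Let $\psi$ be a Lipschitz function with support $[-1,1]$, let $\alpha,\eta\in(0,1)$, and set
$$F(x)=\sum_{n\ge1}C_n^{-\alpha}\,\psi\big(B_n^{1/\eta}(x-X_n)\big).\tag{1}$$

**Theorem A** (Saës–Seuret [9, Theorem 2.1]). *Almost surely, $\dim E(H)=H/\alpha$ for every $H\in[\alpha\eta,\alpha]$, and $E(H)=\emptyset$ for every other $H$.*

### Previous work

Jaffard [6] proved the analogous theorem for lacunary wavelet series, where orthogonality prevents the terms from cancelling. Related sums of pulses were studied by Demichel and Tricot [3] and by Ben Abid [1].

In (1) the pulses are not orthogonal and may change sign, so the main difficulty is cancellation. The proof in [9, Sections 3–8] has four parts.

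1. It counts overlaps, defines pulses that are isolated from all others in a tuned range of scales, and proves a covering theorem for them.
2. It estimates the continuous wavelet transform of $F$, both uniformly and at the isolated pulses. Each estimate is split into three ranges of scales and combined with a wavelet criterion for regularity.
3. It bounds the increments of $F$ at points badly approximated by the $X_n$.
4. It applies the mass transference principle of Beresnevich and Velani [2].

I know of no other proof. The sequel [8], on $p$-exponents, also uses the continuous wavelet transform. Section and theorem numbers for [9] refer to its arXiv version.

### What is new

The new step is Lemma 3. *Whatever the function $g$ is, the positions at which an added pulse leaves the sum nearly flat lie in an interval no longer than the pulse.* We take $g$ to be the sum of the other pulses. To exclude cancellation we then need no estimate on those pulses, and no separation from them. This replaces both the isolation argument and the wavelet analysis at isolated pulses.

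The other steps use classical ideas and are proved in full. Counting overlaps follows [3, 9], and relating regularity to approximation by the centres follows [6, 9]. The Cantor construction is the one familiar from Jarník's theorem; see [5, Chapters 4 and 10]. Freezing all but a few variables is a standard device for random series [7]. Small-ball estimates are commonly applied to random amplitudes, as in [4], whereas here they are applied to positions.

The only limit theorems used for Theorem A are the strong law of large numbers and the first Borel–Cantelli lemma.

We prove a more general statement. Put $\beta=1/\eta>1$ and fix $K\ge1$. For $j\ge0$ let
$$\Lambda_j=\{n:2^j\le n<2^{j+1}\},\qquad r_j=K2^{-\beta j},\qquad a_j=K^{-1}2^{-\alpha j}.$$
Consider deterministic functions $f_n:\mathbb R\to\mathbb R$ such that, for $n\in\Lambda_j$,
$$f_n=0\text{ outside }(-r_j,r_j),\qquad \operatorname{Lip}f_n\le K2^{(\beta-\alpha)j},\qquad \max|f_n|\ge2a_j.\tag{2}$$
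The first two conditions give $\max|f_n|\le K^22^{-\alpha j}$.

**Theorem B.** *Assume (2), let the $X_n$ be independent and uniform on $[0,1]$, and put $F(x)=\sum_n f_n(x-X_n)$. Almost surely:*

1. *$F$ is uniformly Hölder of order $\alpha\eta$ on $\mathbb R$.*
2. *$h(x)\le\alpha$ for every $x\in[0,1]$.*
3. *$\dim(E(H)\cap J)=H/\alpha$ for every $H\in[\alpha\eta,\alpha]$ and every nondegenerate compact interval $J\subset[0,1]$.*

Part 1 also removes the factor $|\log u|^{2+\alpha}$ from the uniform modulus of continuity $u^{\alpha\eta}|\log u|^{2+\alpha}$ of [9, Theorem 2.2].

**Theorem B implies Theorem A.** In (1), the $X_n$ are independent, uniform, and independent of $(B_n,C_n)_n$. By the strong law, the positive sequences $B_n/n$ and $C_n/n$ almost surely tend to $1$. Hence $f_n(u)=C_n^{-\alpha}\psi(B_n^\beta u)$ satisfies (2) for some integer $K$ depending on $(B_n,C_n)_n$. Take the least such $K$, condition on $(B_n,C_n)_n$, and apply Theorem B. The conditioning raises no measurability issue, because Theorem B is deduced deterministically from the two measurable events in Lemma 1 and Proposition 4. ∎

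Sections 2–4 prove Theorem B. We call $f_n(\cdot-X_n)$ *pulse $n$* and $X_n$ its *centre*. Fix an integer $k$ with
$$k(\beta-1)>\beta.\tag{3}$$

## 2. Regularity

**Lemma 1.** *Almost surely there is $M<\infty$ such that, for every $j$ and every $x\in\mathbb R$, at most $M$ pulses with index in $\Lambda_j$ are nonzero at $x$.*

*Proof.* If $k$ such pulses are nonzero at one point, their centres are all within $2r_j$ of the first centre. The probability that $\Lambda_j$ contains $k$ distinct indices with this property is at most
$$2^{jk}(4r_j)^{k-1}=(4K)^{k-1}\,2^{(\beta-k(\beta-1))j}.$$
This is summable by (3). By Borel–Cantelli, the bound $k$ works for all but finitely many $j$. The remaining sets $\Lambda_j$ are finite. ∎

Put $F_j=\sum_{n\in\Lambda_j}f_n(\cdot-X_n)$. Lemma 1 and (2) give
$$\max|F_j|\le MK^2\,2^{-\alpha j},\qquad \operatorname{Lip}F_j\le 2MK\,2^{(\beta-\alpha)j}.\tag{4}$$
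The first bound also holds for the sum of the absolute values of the pulses. So the series defining $F$ converges absolutely and uniformly.

**Lemma 2.** *On the event of Lemma 1, $F$ is uniformly Hölder of order $\alpha\eta$, and*
$$\dim\{x\in[0,1]:h(x)\le H\}\le H/\alpha\qquad\text{for all }H\in[\alpha\eta,\alpha].$$

*Proof.* Let $1\le\delta\le\beta$. Suppose that a point $x$ satisfies
$$|F_j(y)-F_j(x)|\le A\,2^{-\alpha j}\min\big(1,\,2^{\delta j}|y-x|\big)\qquad\text{for all }j\text{ and }y.\tag{5}$$
Sum over $j$, splitting where $2^{\delta j}|y-x|$ crosses $1$. Since $0<\alpha<\delta$, the two geometric sums give
$$|F(y)-F(x)|\le A'|y-x|^{\alpha/\delta},$$
where $A'$ depends only on $A,\alpha,\delta$.

By (4), the bound (5) holds for $\delta=\beta$ with $A$ independent of $x$. This proves the first claim.

Now let $1\le\delta<\beta$ and
$$G_\delta=\{x:|x-X_n|\le n^{-\delta}\text{ for infinitely many }n\}.$$
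Since $\sum n^{-\delta t}<\infty$ for $t>1/\delta$, we have $\dim G_\delta\le1/\delta$.

Let $x\notin G_\delta$. As $r_j=o(2^{-\delta j})$, for large $j$ the function $F_j$ vanishes within distance $\frac12 2^{-\delta(j+1)}$ of $x$. For these $j$, (5) follows from the first bound in (4). For the finitely many other $j$ it follows from the second, with $A$ depending on $x$. Hence $h(x)\ge\alpha/\delta$.

So if $\alpha\eta\le H<\alpha$, then $\{h\le H\}\subset G_\delta$ for every $\delta\in[1,\alpha/H)$. Let $\delta\uparrow\alpha/H$. The case $H=\alpha$ is trivial. ∎

## 3. Sliding a pulse

Let $I$ be a compact interval. Call a function $g$ ***$j$-flat on $I$*** if
$$|g(y)-g(z)|<a_j\qquad\text{whenever }y,z\in I\text{ and }|y-z|\le r_j.$$

**Lemma 3.** *Let $n\in\Lambda_j$ and let $g:I\to\mathbb R$ be any function. The set*
$$T=\{t:\ [t-r_j,t+r_j]\subset I\ \text{ and }\ g+f_n(\cdot-t)\text{ is $j$-flat on }I\}$$
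*has diameter at most $2r_j$.*

*Proof.* Choose $u\in(-r_j,r_j)$ with $|f_n(u)|\ge2a_j$, and $v\in\{-r_j,r_j\}$ with $|u-v|\le r_j$. Then $f_n(v)=0$.

Suppose $t,t'\in T$ and $|t-t'|>2r_j$. The points $y=t+u$ and $z=t+v$ belong to $I$, and $f_n(\cdot-t')$ vanishes at both. Flatness for $t'$ and for $t$ gives, respectively,
$$|g(y)-g(z)|<a_j,\qquad |g(y)-g(z)+f_n(u)|<a_j.$$
Hence $|f_n(u)|<2a_j$, a contradiction. ∎

**Proposition 4.** *Almost surely, for all large $j$, there is no interval in $[0,1]$ of length $\lambda_j:=j^32^{-j}$ on which $F$ is $j$-flat.*

*Proof.* Cut $[0,1]$ into $\lceil2^j/j^2\rceil$ equal closed cells. For large $j$, every interval in $[0,1]$ of length $\lambda_j$ contains $k$ consecutive cells. It therefore suffices to rule out $k$ consecutive cells on each of which $F$ is $j$-flat.

Say that pulse $n\in\Lambda_j$ *lies in* $I$ if $[X_n-r_j,X_n+r_j]\subset I$. For large $j$, a given pulse lies in a given cell with probability at least $j^22^{-j-1}$. So, outside an event of probability at most $2^je^{-j^2/2}$, every cell has a pulse of $\Lambda_j$ lying in it. No pulse lies in two cells.

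Fix consecutive cells $I_1,\dots,I_k$ and distinct indices $n_1,\dots,n_k\in\Lambda_j$. Consider the event
$$\text{for each }i\le k,\text{ pulse }n_i\text{ lies in }I_i\text{ and }F\text{ is $j$-flat on }I_i.\tag{6}$$
Condition on all centres other than $X_{n_1},\dots,X_{n_k}$. This fixes the sum $g$ of the other pulses.

On the event (6), pulse $n_i$ vanishes outside the interior of $I_i$, so
$$F=g+f_{n_i}(\cdot-X_{n_i})\quad\text{on }I_i.$$
By Lemma 3, each $X_{n_i}$ must then belong to a set $T_i$ that is fixed by the conditioning and has diameter at most $2r_j$. These $k$ centres are still independent and uniform. Hence (6) has probability at most $(2r_j)^k$.

There are at most $2^j$ choices of consecutive cells and $2^{jk}$ choices of indices. The probability that $F$ is $j$-flat on each of some $k$ consecutive cells is thus at most
$$2^je^{-j^2/2}+(2K)^k\,2^{(1-k(\beta-1))j}.$$
This is summable by (3), and Borel–Cantelli completes the proof. ∎

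## 4. The spectrum

Fix a realization for which Lemma 1 and Proposition 4 hold. The rest of the proof is deterministic, so it applies to all $x$, $H$ and $J$ at once. Part 1 of Theorem B is contained in Lemma 2.

We use the following observation, where $0<s\le1$.

> $(*)$ If, for infinitely many $j$, the point $x$ belongs to an interval $I_j$ of length $2^{-j/s+o(j)}$ on which $F$ is not $j$-flat, then $h(x)\le\alpha s$.

Indeed, some $y\in I_j$ satisfies $|F(y)-F(x)|\ge a_j/2$, and $a_j/|I_j|^\gamma\to\infty$ for every $\gamma\in(\alpha s,1)$.

By Proposition 4, $(*)$ applies with $s=1$ to every $x\in[0,1]$. This proves part 2.

For part 3, fix $H$ and $J$, and put $s=H/\alpha\in[\eta,1]$. Lemma 2 gives $\dim(E(H)\cap J)\le s$. It remains to prove the reverse inequality.

**A Cantor set.** Put $\ell_j=K2^{-j/s}$. For large $j$ we have $r_j\le\ell_j\le\lambda_j$. Failure of $j$-flatness is witnessed by two points at distance at most $r_j$. So by Proposition 4, for large $j$, every compact interval of length $\lambda_j$ in $[0,1]$ contains one of length $\ell_j$ on which $F$ is not $j$-flat.

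Generation $i$ will consist of disjoint compact intervals, each of length $L_i$ and mass $m_i$. Generation $0$ is $J$, with $L_0=|J|$ and $m_0=1$.

Given generation $i-1$, take a large $j=j_i\ge i$. In each interval of generation $i-1$, place $\lfloor L_{i-1}/(2\lambda_j)\rfloor$ disjoint compact *windows* of length $\lambda_j$. In each window keep one interval of length $L_i=\ell_j$ on which $F$ is not $j$-flat. Divide the mass of each parent equally among its children.

Since $\lambda_j=j^3(\ell_j/K)^s$, we can choose $j_i$ so large that $2\lambda_{j_i}\le L_{i-1}$ and
$$m_i\le\frac{4m_{i-1}\lambda_{j_i}}{L_{i-1}}\le L_i^{\,s-1/i}.\tag{7}$$
The masses define a probability measure $\mu$ on the intersection $Z\subset J$ of the generations. By $(*)$, we have $h\le H$ on $Z$.

**The measure $\mu$ vanishes on sets of dimension less than $s$.** Let $0<t<s$. By (7), $m_i\le L_i^t$ for all large $i$. Let $U$ be a sufficiently short interval, and choose $i$ with $L_i\le|U|<L_{i-1}$. Then $U$ meets at most $2+|U|/\lambda_{j_i}$ windows of generation $i$. Using (7) and $t<1$, we get
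$$\mu(U)\le2m_i+\frac{4m_{i-1}|U|}{L_{i-1}}\le2L_i^t+4L_{i-1}^{t-1}|U|\le6|U|^t.$$
Thus every set of zero $t$-dimensional Hausdorff measure is $\mu$-null. Since $t<s$ was arbitrary, so is every set of dimension less than $s$.

**Conclusion.** By Lemma 2, each set $\{x\in[0,1]:h(x)\le H-1/p\}$, for $p=1,2,\dots$, is empty or has dimension less than $s$. All these sets are therefore $\mu$-null, and $h=H$ at $\mu$-almost every point. So $E(H)\cap J$ is not $\mu$-null, and its dimension is at least $s$.

This proves Theorem B, and with it Theorem A. ∎

## 5. A by-product: the almost everywhere modulus of continuity

This section is not needed for Theorem A. Saës and Seuret ask for a sharper description of the almost everywhere modulus of continuity [9, Remark 1]. Lemmas 1 and 3 give an exact criterion.

**Theorem C.** *Let $F$ be as in Theorem B or as in (1). Let $\theta$ be continuous and strictly increasing on $[0,1]$, with $\theta(0)=0$. Almost surely, for Lebesgue almost every $x\in[0,1]$,*
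$$\limsup_{y\to x}\frac{|F(y)-F(x)|}{\theta(|y-x|)}=
\begin{cases}0&\text{if }\int_0^1\theta(u)^{-1/\alpha}\,du<\infty,\\[2pt] \infty&\text{otherwise.}\end{cases}$$

*Proof.* As before, it suffices to work under (2). By Fubini's theorem we may fix $x\in(0,1)$. Write $r(n)=r_j$ for $n\in\Lambda_j$, so that $\sum r(n)<\infty$.

Fix $b>0$, and for large $n$ define $\rho_n$ by $\theta(\rho_n)=bn^{-\alpha}$. Then $\rho_n\to0$, and $\rho_n$ is the length of $\{u\in(0,1]:(b/\theta(u))^{1/\alpha}\ge n\}$. So $\sum\rho_n$ converges exactly when the integral does.

*Convergent case.* By Borel–Cantelli, almost surely $|x-X_n|>\rho_n+r(n)$ for all $n$ beyond some $n_0$. These pulses vanish at $x$. If one of them is nonzero at a nearby point $y$, then $|y-x|>\rho_n$, that is, $n^{-\alpha}<\theta(|y-x|)/b$. By Lemma 1 and a geometric sum over $j$, their total contribution is at most $A\,\theta(|y-x|)/b$, with $A$ independent of $b$.

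The first $n_0$ pulses contribute $O(|y-x|)$. This is $o(\theta(|y-x|))$, because $u\,\theta(u)^{-1/\alpha}\le\int_0^1\theta^{-1/\alpha}$ gives $u^\alpha=O(\theta(u))$. The limsup is therefore at most $A/b$. Let $b\to\infty$ along a sequence.

*Divergent case.* Let $I_n=[x-\rho_n,x+\rho_n]$. The events "pulse $n$ lies in $I_n$" are independent, and have probability at least $2\rho_n-2r(n)$ for large $n$. By the second Borel–Cantelli lemma, infinitely many of them occur almost surely.

For $n\in\Lambda_j$, condition on the other centres and apply Lemma 3. The probability that pulse $n$ lies in $I_n$ and $F$ is $j$-flat on $I_n$ is at most $2r(n)$. Almost surely this happens only finitely often. So for infinitely many $n$ there is $y\in I_n$ with
$$|F(y)-F(x)|\ge\frac{a_j}{2}\ge\frac{n^{-\alpha}}{2K}\ge\frac{\theta(|y-x|)}{2Kb}.$$
Let $b\to0$ along a sequence. ∎

In particular, $u^\alpha|\log u|^\gamma$ is an almost everywhere modulus of continuity if and only if $\gamma>\alpha$. This improves the sufficient exponent $2+\alpha$ of [9, Theorem 2.2(ii)]. It also shows that the exponent $2\alpha$ in the lower bound of [9, Theorem 2.2(iii)], as stated in the arXiv version, must be replaced by $\alpha$. That correction does not affect Theorem A.
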